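\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The zeros of the chromatic polynomial have modulus at most $2.23\Delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every complex zero of the chromatic polynomial of a graph of maximum degree $\Delta$ has modulus at most $2.23\Delta$.
The best previous constant, due to Bencs and Regts, was $4.25$, and it is known that no constant below $1.59$ is possible.
For graphs whose girth is large in terms of $\Delta$ we obtain the constant $2.01$.

In contrast to earlier proofs, ours does not bound a sum over trees.
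It is an induction over graphs with additional vertices of unbounded degree, in which we estimate how much the normalized chromatic polynomial changes when two vertices are identified.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the size of the complex zeros of the chromatic polynomial of a graph of bounded maximum degree.
The chromatic polynomial $\chi_G$ of a graph $G$, introduced by Birkhoff~\cite{Bir12}, is the polynomial whose value at a positive integer $q$ counts the proper $q$-colorings of $G$.
Its zeros are called \emph{chromatic zeros}.
They are of interest in statistical physics, where $\chi_G$ appears as the partition function of the anti-ferromagnetic Potts model at zero temperature.

Without any restriction on the graph, chromatic zeros are dense in the complex plane~\cite{Sok04}.
Biggs, Damerell and Sands~\cite{BDS72} and Brenti, Royle and Wagner~\cite{BRW94} conjectured that a bound on the degrees confines them to a bounded set.
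Sokal~\cite{Sok01} proved this with a linear bound: there is a constant $K$ such that all zeros of $\chi_G$ have modulus at most $K\Delta(G)$, where $\Delta(G)$ is the maximum degree of $G$.
From now on $K$ denotes the least such constant.
Sokal's proof, later shortened by Borgs~\cite{Bor06}, gives $K\le 7.97$.
Fern\'andez and Procacci~\cite{FP08} obtained $K\le 6.91$ (see also~\cite{JPS13}), and Jenssen, Patel and Regts~\cite{JPR24} obtained $K\le5.94$, with refinements for given degree and girth in~\cite{FJP24}.
To our knowledge the best bound so far is $K\le 4.25$, by Bencs and Regts~\cite{BR25}.
They also obtained the constant $3.60$ for graphs of large girth and $3.81$ for claw-free graphs; the latter was refined for subclasses by Fialho and Procacci~\cite{FP26}.

In the other direction, large balanced complete bipartite graphs show that $K\ge1.59$, see~\cite[Footnote 4]{RS15}.
A conjecture of Royle~\cite[Conjecture 6.6]{Roy09} predicts that these graphs are extremal.

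\subsection*{Our results}
For $c>0$ and an integer $\Delta\ge2$ write
\[
R_c(\Delta):=\frac{1}{e^{1/(c(\Delta-1))}-1},\qquad\text{so that}\qquad R_c(\Delta)<c(\Delta-1).
\]

\begin{theorem}\label{thm:main}
Let $\Delta\ge 2$ and let $G$ be a graph of maximum degree at most $\Delta$. Every zero $q\in\mathbb C$ of $\chi_G$ satisfies
\[
|q-1|<R_{2.23}(\Delta)<2.23(\Delta-1).
\]
In particular, $K\le 2.23$.
\end{theorem}

This removes about three quarters of the gap between the known bounds on $K$, but it does not settle Royle's conjecture.
The constant is also smaller than those obtained in~\cite{BR25} for claw-free graphs and for graphs of large girth.
Table~\ref{tab:general} lists the resulting bounds on $|q|/\Delta$ for some values of $\Delta$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$\Delta$ & 3&4&5&6&20&100\\ \hline
Bencs and Regts~\cite{BR25} & 2.321&2.816&3.107&3.298&3.965&4.192\\
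Theorem~\ref{thm:main} & 1.660&1.801&1.886&1.943&2.144&2.213
\end{tabular}
\medskip
\caption{Upper bounds on $|q|/\Delta$ for chromatic zeros $q$ of graphs of maximum degree at most $\Delta$. The last row is $(1+R_{2.23}(\Delta))/\Delta$, rounded up.}
\label{tab:general}
\end{table}

\subsubsection*{Large girth graphs}
In the absence of short cycles the same method gives a smaller disk.

\begin{theorem}\label{thm:girth}
For every $\Delta\ge2$ there is an integer $g$ with the following property. If $G$ has maximum degree at most $\Delta$ and girth at least $g$, then every zero $q\in\mathbb C$ of $\chi_G$ satisfies
\[
|q-1|<R_{2.01}(\Delta)<2.01(\Delta-1).
\]
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$\Delta$ & 3&4&5&6&20&100\\ \hline
Bencs and Regts~\cite{BR25} & 1.944&2.364&2.612&2.776&3.348&3.547\\
Theorem~\ref{thm:girth} & 1.514&1.636&1.711&1.760&1.935&1.995
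\end{tabular}
\medskip
\caption{The corresponding bounds as the girth tends to infinity.}
\label{tab:girth}
\end{table}

\subsection*{Motivation from computer science}
Barvinok's interpolation method~\cite{Bar16}, in the form given by Patel and Regts~\cite{PR17}, turns zero-free regions into approximation algorithms.
Applied to Theorem~\ref{thm:main}, it gives for fixed $\Delta$ and fixed complex $q$ with $|q|>2.23\Delta$ a deterministic algorithm that approximates $\chi_G(q)$ within relative error $\varepsilon$, in time polynomial in $|V(G)|/\varepsilon$, on graphs of maximum degree at most $\Delta$.

When $q$ is a positive integer one can argue with random colorings, and efficient algorithms are known for $q\ge1.809\Delta$~\cite{CV25,CFG}.
For integer $q$ there are also zero-free regions in the \emph{edge weight} of the Potts model, for $q\ge2\Delta$ and somewhat below~\cite{LSS19,BBR26,SS26}.
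These results keep $q$ an integer and so do not bound chromatic zeros.

\subsection*{Approach}
Like the proofs in~\cite{JPR24,BR25}, ours bounds the ratio of the chromatic polynomials of $G$ and $G-u$ by induction.
Those proofs expand such a ratio, or its analogue for an edge, as a sum over trees, and then appeal to a bound on a tree-generating function.
Bencs and Regts suggest in their concluding remarks that one should look for an argument that avoids this function. We give one.

We normalize $\chi_H(q)$ to a quantity $Z(H)$ that equals $1$ on forests, and study the change in $Z(H)$ when two vertices $u$ and $v$ are identified.
Identifying them amounts to moving the edges at $u$ over to $v$.
If the edges are handled one at a time, the change is expressed through changes of the same kind at the neighbors of $u$.
Handling the edges at a vertex one at a time is familiar from the correlation decay method of Weitz~\cite{Wei06} and Gamarnik and Katz~\cite{GK12}.

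The difficulty is that this recursion creates vertices of arbitrarily large degree, so that $Z$ may vanish on the graphs that arise and we cannot divide by it.
We therefore prove only upper bounds for these graphs, in terms of a bounded degree subgraph and an exponential weight, in the spirit of the Kirkwood--Salsburg equations (see~\cite{GK71}).
The key point is Proposition~\ref{prop:key}, which shows that these upper bounds reproduce themselves, and that one further identification can be made at no cost in weight.

\subsection*{Organization}
Section~\ref{sec:expansions} derives three identities from deletion-contraction.
Section~\ref{sec:extensions} introduces the weights and proves the key estimate.
Theorems~\ref{thm:main} and~\ref{thm:girth} are deduced in Section~\ref{sec:bounds}, and Section~\ref{sec:remarks} discusses what remains open.
The proofs use no results from the literature other than the deletion-contraction identity.

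\section{Expansions of the chromatic polynomial}\label{sec:expansions}
Graphs are finite and simple, while \emph{multigraphs} may have loops and parallel edges.
Degrees are counted with multiplicity.
The chromatic polynomial of a multigraph with a loop is $0$, and that of the graph without vertices is $1$.

For distinct vertices $u,v$ of a multigraph $H$, let $H+uv$ be obtained by adding a new edge between $u$ and $v$.
Let $H/uv$ be obtained by identifying $u$ and $v$ and keeping all edges, so that edges between $u$ and $v$ become loops.
The identified vertex may be called by either name.
We also put $H/vv:=H$.
In this notation the deletion-contraction identity reads $\chi_{H+uv}=\chi_H-\chi_{H/uv}$ for $u\ne v$.

Fix $q\in\mathbb C\setminus\{0,1\}$ and define
\[
x:=\frac1{q-1},\qquad
Z(H):=\frac{\chi_H(q)}{q^{|V(H)|}(1-1/q)^{|E(H)|}},\qquad
D_H(u,v):=Z(H/uv)-Z(H).
\]
Adding or removing an isolated vertex does not affect $Z$.
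For $u\neq v$, deletion-contraction becomes
\begin{equation}\label{eq:dc}
Z(H+uv)=(1+x)Z(H)-xZ(H/uv)=Z(H)-xD_H(u,v).
\end{equation}

For a sequence $S=(w_1,\dots,w_s)$ of vertices we write $S_i:=(w_1,\dots,w_i)$ and $H+vS:=H+vw_1+\dots+vw_s$.

\begin{lemma}\label{lem:star}
Let $H$ be a multigraph, let $v\in V(H)$, and let $S=(w_1,\dots,w_s)$ be a sequence of vertices different from $v$. Then
\begin{align}
Z(H+vS)-Z(H)&=-x\sum_{j=1}^s D_{H+vS_{j-1}}(w_j,v),\label{eq:star1}\\
Z(H+vS)-(1+x)^sZ(H)&=-x\sum_{i=1}^s(1+x)^{s-i}Z\big((H+vS_{i-1})/vw_i\big).\label{eq:star2}
\end{align}
If moreover $v$ is isolated in $H$ and the $w_i$ are distinct, then
\begin{equation}\label{eq:star3}
Z(H+vS)-Z(H)=x^2\sum_{1\le j<i\le s}(1+x)^{s-i}D_{(H+vS_{j-1})/vw_i}(w_j,v).
\end{equation}
\end{lemma}
\begin{proof}
The first two identities follow by adding the edges one at a time and using the two forms of~\eqref{eq:dc}.
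Since $(1+x)^s-1=x\sum_{i=1}^s(1+x)^{s-i}$, we can rewrite~\eqref{eq:star2} as
\[
Z(H+vS)-Z(H)=-x\sum_{i=1}^s(1+x)^{s-i}\Big(Z\big((H+vS_{i-1})/vw_i\big)-Z(H)\Big).
\]
If $v$ is isolated, then $Z(H)=Z(H/vw_i)$.
Applying~\eqref{eq:star1} to the multigraph $H/vw_i$ and the sequence $S_{i-1}$ now gives~\eqref{eq:star3}.
\end{proof}

\section{Extensions of bounded degree graphs}\label{sec:extensions}
From here on $\Delta\ge2$ is an integer and $d:=\Delta-1$.

\subsection{Parameters}
Given real numbers $r>0$ and $a\ge1$, put
\[
\theta:=1+r,\qquad \alpha:=1+ar,\qquad \beta:=1+2r,
\]
and for integers $s\ge0$ put
\begin{equation}\label{eq:gamma}
\gamma_s:=ar^2\sum_{1\le j<i\le s}\theta^{s-i}\alpha^{j-1}=r\sum_{i=1}^s\theta^{s-i}(\alpha^{i-1}-1).
\end{equation}
Thus $\gamma_0=0$ and $\gamma_{s+1}=\theta\gamma_s+r(\alpha^s-1)\ge\gamma_s$.

Let $M\ge1$ and $h=(h_0,\dots,h_d)\in(0,1]^{d+1}$.
We call $(r,a,M,h)$ \emph{admissible} if for all integers $s,t\ge0$ with $s+t\le d$,
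\begin{align}
\alpha^s(\beta/\alpha)^t&\le Mh_s,\label{eq:A1}\\
\theta^t(\alpha^s-1+M\gamma_s)+2\alpha^s(\beta^t-\theta^t)&<ah_s\alpha^t.\label{eq:A2}
\end{align}
For the rest of this section we fix an admissible tuple and a number $q\in\mathbb C\setminus\{0,1\}$ with $|x|\le r$. Note that $|1+x|\le\theta$.

A graph $G$ of maximum degree at most $\Delta$ is called \emph{controlled} if
\begin{equation}\label{eq:controlled}
h_s\,|Z(G[L]-u)|\le|Z(G[L])|
\end{equation}
whenever $L\subseteq V(G)$ and $u\in L$ has degree $s\le d$ in $G[L]$.

\subsection{Extensions and their weights}
Let $G$ be a controlled graph.
An \emph{extension} of $G$ is a multigraph $H$ together with a set $L\subseteq V(H)\cap V(G)$ such that $H[L]=G[L]$ and every vertex of $L$ has degree at most $\Delta$ in $H$.
The vertices in $L$ are called \emph{light} and the other vertices of $H$ are called \emph{heavy}.
There is no restriction on the degrees of heavy vertices.
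The \emph{weight} of the extension is
\[
W(H):=|Z(G[L])|\,\alpha^{m_1}\beta^{m_2},
\]
where $m_1$ is the number of edges joining a light vertex to a heavy vertex, and $m_2$ is the number of edges, loops included, with both ends heavy.
Identifying two heavy vertices, with the resulting vertex heavy, does not change the weight.

A \emph{rooted extension} is a triple $(H,o,v)$, where $H$ is an extension, $v$ is a heavy vertex, and the \emph{root} $o$ is either $v$ itself or a light vertex of degree at most $d$.
We regard $H/ov$ as an extension in which the identified vertex is heavy.

\begin{lemma}\label{lem:weights}
Let $(H,o,v)$ be a rooted extension of a controlled graph $G$.
\begin{itemize}
\item[(a)] Let $u$ be a light vertex with $s$ light neighbors and $t$ edges to heavy vertices, where $s+t\le d$. Let $H_0$ be obtained from $H$ by deleting all edges at $u$ and declaring $u$ heavy. Then $h_s\alpha^tW(H_0)\le W(H)$.
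\item[(b)] $W(H/ov)\le MW(H)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $W(H_0)=|Z(G[L]-u)|\alpha^{m_1-t}\beta^{m_2}$, so (a) follows from~\eqref{eq:controlled}.
Part (b) is clear if $o=v$.
Otherwise apply (a) with $u=o$.
The edges at $o$ contribute $\alpha^s\beta^t$ to the weight of $H/ov$, and hence
\[
W(H/ov)=\alpha^s\beta^tW(H_0)\le \frac{\alpha^s(\beta/\alpha)^t}{h_s}W(H)\le MW(H)
\]
by~\eqref{eq:A1}.
\end{proof}

\subsection{The key estimate}
Both bounds in the next proposition concern the multigraph $H/ov$, but they are stated in terms of $W(H)$.
Compared with $W(H/ov)$, this saves up to a factor $M$.

\begin{proposition}\label{prop:key}
Let $(H,o,v)$ be a rooted extension of a controlled graph $G$. Then
\begin{itemize}
\item[(i)] $|Z(H/ov)|\le W(H)$,
\item[(ii)] $|D_{H/ov}(u,v)|\le aW(H)$ for every light vertex $u\ne o$ of degree at most $d$.
\end{itemize}
\end{proposition}
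\begin{proof}
We use induction on $m=|E(H)|$.
Assume that (i) and (ii) hold for all rooted extensions of $G$ with fewer than $m$ edges.
We first prove (i) for all rooted extensions with $m$ edges, and then (ii).

\medskip\noindent\emph{Proof of (i).}
Suppose first that $H$ has an edge $e=vw$ at $v$, and let $H'$ be obtained from $H$ by deleting $e$.
If $w\in\{o,v\}$, then $H/ov$ has a loop and $Z(H/ov)=0$.
If $w\ne o$ is light, then $w$ has degree at most $d$ in $H'$.
By~\eqref{eq:dc} and induction,
\[
|Z(H/ov)|\le|Z(H'/ov)|+r|D_{H'/ov}(w,v)|\le(1+ar)W(H')=W(H).
\]
If $w\ne v$ is heavy, then $(H',o,v)$ and $(H'/vw,o,v)$ are rooted extensions of the same weight with $m-1$ edges.
By~\eqref{eq:dc} and induction,
\[
|Z(H/ov)|\le\theta|Z(H'/ov)|+r|Z((H'/vw)/ov)|\le(\theta+r)W(H')=W(H).
\]

Now suppose that $v$ is isolated, so that $Z(H/ov)=Z(H)$.
If some heavy vertex $v'$ is not isolated, apply the case just treated to $(H,v',v')$.
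If all heavy vertices are isolated, then $|Z(H)|=|Z(G[L])|=W(H)$.

\medskip\noindent\emph{Proof of (ii).}
If $u$ is adjacent to $v$ in $H/ov$, then identifying $u$ with $v$ creates a loop.
Hence $D_{H/ov}(u,v)=-Z(H/ov)$, and we are done by (i), as $a\ge1$.

So assume that $u$ is adjacent to neither $o$ nor $v$.
Let $S=(w_1,\dots,w_s)$ list the light neighbors of $u$; these are distinct because $G$ is simple.
Let $T=(c_1,\dots,c_t)$ list the heavy ends of the other edges at $u$, with multiplicity.
Then $s+t\le d$.
Let $H_0$ be as in Lemma~\ref{lem:weights}(a), and put
\[
F:=H_0/ov,\qquad W_0:=W(H_0).
\]
In both $H_0$ and $F$, the vertex $u$ is heavy and isolated, and each $w_i$ is light and has degree at most $d$.
Identifying $u$ with $v$ in $H/ov=F+uS+uT$ gives $F+vS+vT$, up to an isolated vertex. Therefore
\begin{equation}\label{eq:D}
D_{H/ov}(u,v)=Z(F+vS+vT)-Z(F+uS+uT).
\end{equation}
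We estimate this in three steps. All extensions used below have fewer than $m$ edges.

\smallskip\noindent\emph{Step 1: the edges to heavy vertices.}
Let $z\in\{u,v\}$ and $1\le i\le t$.
The extension $H^{z,i}:=(H_0+zS+zT_{i-1})/zc_i$ has weight $\alpha^s\beta^{i-1}W_0$, and $H^{z,i}/ov=(F+zS+zT_{i-1})/zc_i$.
By~\eqref{eq:star2} and (i) for $(H^{z,i},o,v)$,
\begin{equation}\label{eq:step1}
\big|Z(F+zS+zT)-(1+x)^tZ(F+zS)\big|\le r\sum_{i=1}^t\theta^{t-i}\alpha^s\beta^{i-1}W_0=\alpha^s(\beta^t-\theta^t)W_0,
\end{equation}
where we used that $\beta-\theta=r$.

\smallskip\noindent\emph{Step 2: the edges from $v$ to $S$.}
By~\eqref{eq:star1},
\[
Z(F+vS)-Z(F)=-x\sum_{j=1}^sD_{(H_0+vS_{j-1})/ov}(w_j,v).
\]
We apply (ii) to the vertex $w_j$ in the rooted extension
\begin{equation}\label{eq:ext1}
(H_0+vS_{j-1},\,o,\,v),
\end{equation}
which has weight $\alpha^{j-1}W_0$. This gives
\begin{equation}\label{eq:step2}
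|Z(F+vS)-Z(F)|\le ar\sum_{j=1}^s\alpha^{j-1}W_0=(\alpha^s-1)W_0.
\end{equation}

\smallskip\noindent\emph{Step 3: the edges from $u$ to $S$.}
Since $u$ is isolated in $F$, identity~\eqref{eq:star3} gives
\[
Z(F+uS)-Z(F)=x^2\sum_{1\le j<i\le s}(1+x)^{s-i}D_{(F+uS_{j-1})/uw_i}(w_j,u).
\]
Here we change the root. For $j<i$, both $w_i$ and $w_j$ have degree at most $d$ in $F+uS_{j-1}$.
So we may apply (ii) to the vertex $w_j$ in the rooted extension
\begin{equation}\label{eq:ext2}
(F+uS_{j-1},\,w_i,\,u),
\end{equation}
which has weight $\alpha^{j-1}W(F)$.
By~\eqref{eq:gamma} and Lemma~\ref{lem:weights}(b),
\begin{equation}\label{eq:step3}
|Z(F+uS)-Z(F)|\le\gamma_sW(F)\le M\gamma_sW_0.
\end{equation}

\smallskip
Substituting \eqref{eq:step1}, \eqref{eq:step2} and~\eqref{eq:step3} into~\eqref{eq:D}, the two terms $(1+x)^tZ(F)$ cancel, and we obtain
\[
|D_{H/ov}(u,v)|\le\Big(\theta^t(\alpha^s-1+M\gamma_s)+2\alpha^s(\beta^t-\theta^t)\Big)W_0\le ah_s\alpha^tW_0\le aW(H),
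\]
by~\eqref{eq:A2} and Lemma~\ref{lem:weights}(a).
\end{proof}

\section{Bounds on the zeros}\label{sec:bounds}
We first turn Proposition~\ref{prop:key} into a general criterion for the absence of zeros. We then construct admissible parameters and derive the two theorems of the introduction.

\begin{theorem}\label{thm:criterion}
Let $(r,a,M,h)$ be admissible. Suppose that $h_s\le1-\gamma_s$ for $s=0,\dots,d$ and that $\gamma_\Delta<1$.
Then $\chi_G(q)\neq0$ for every graph $G$ of maximum degree at most $\Delta$ and every $q\in\mathbb C\setminus\{0\}$ with $|q-1|\ge1/r$.
\end{theorem}
\begin{proof}
We show by induction on $|V(G)|$ that for every graph $G$ of maximum degree at most $\Delta$ and every vertex $u$ of $G$,
\begin{equation}\label{eq:ratio}
|Z(G)-Z(G-u)|\le\gamma_{\deg(u)}|Z(G-u)|.
\end{equation}
Since $\gamma_{\deg(u)}\le\gamma_\Delta<1$, and $Z=1$ on the graph without vertices, this implies that $Z(G)\ne0$.

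By induction, \eqref{eq:ratio} holds for all induced subgraphs of $G-u$.
As $h_s\le1-\gamma_s$, it follows that $G-u$ is controlled.
Let $S=(w_1,\dots,w_s)$ list the neighbors of $u$.
Let $F$ be the extension of $G-u$ that consists of $G-u$, with all vertices light, and the isolated heavy vertex $u$.
Then $G=F+uS$ and $W(F)=|Z(G-u)|$.
By~\eqref{eq:star3},
\begin{equation}\label{eq:top}
Z(G)-Z(G-u)=x^2\sum_{1\le j<i\le s}(1+x)^{s-i}D_{(F+uS_{j-1})/uw_i}(w_j,u).
\end{equation}
For $j<i$, the vertices $w_i$ and $w_j$ have degree at most $d$ in $F+uS_{j-1}$.
Proposition~\ref{prop:key}(ii), applied to $(F+uS_{j-1},w_i,u)$, therefore bounds the corresponding value of $|D|$ by $a\alpha^{j-1}|Z(G-u)|$.
Now~\eqref{eq:ratio} follows from~\eqref{eq:gamma}.
\end{proof}

The following lemma reduces admissibility, for all $\Delta$ at once, to a few inequalities that do not involve $\Delta$.
We will use it with $\lambda=1$ for general graphs and with $\lambda=0$ for graphs of large girth.

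\begin{lemma}\label{lem:admissible}
Let $1<a\le2$, $\rho>0$ and $\lambda\in\{0,1\}$. For $\sigma\in[0,\rho]$ define
\[
\Gamma(\sigma):=1+\frac{e^{a\sigma}-ae^\sigma}{a-1},\qquad \eta(\sigma):=1-\lambda\Gamma(\sigma).
\]
Suppose that $\eta(\rho)>0$, that $M:=e^{a\rho}/\eta(\rho)\ge a$, and that
\begin{equation}\label{eq:endpoints}
2(e^\rho-1)<ae^{(a-1)\rho}\qquad\text{and}\qquad e^{a\rho}-1+M\Gamma(\rho)<a\eta(\rho).
\end{equation}
Put $r:=e^{\rho/d}-1$ and $h_s:=\eta(s\rho/d)$. Then $(r,a,M,h)$ is admissible, and $\gamma_s\le\Gamma(s\rho/d)$ for $s=0,\dots,d$.
\end{lemma}
\begin{proof}
We have $\Gamma(0)=0$ and $\Gamma'(\sigma)=a(e^{a\sigma}-e^\sigma)/(a-1)\ge0$.
So $\eta$ is non-increasing and $h_s\in(0,1]$.
Bernoulli's inequality gives
\begin{equation}\label{eq:bernoulli}
\alpha\le\theta^a=e^{a\rho/d}\qquad\text{and}\qquad(\beta/\theta)^{a-1}\le1+(a-1)r/\theta=\alpha/\theta.
\end{equation}
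Summing the geometric series in~\eqref{eq:gamma}, we find
\[
\gamma_s=1+\frac{\alpha^s-a\theta^s}{a-1}\le\Gamma(s\rho/d).
\]
Since $\beta\le\alpha^2$, for $s+t\le d$ we have $\alpha^s(\beta/\alpha)^t\le\alpha^d\le e^{a\rho}\le Mh_s$, which is~\eqref{eq:A1}.

Dividing~\eqref{eq:A2} by $\theta^t$ turns it into
\[
\alpha^s\big(2(\beta/\theta)^t-1\big)-1+M\gamma_s-ah_s(\alpha/\theta)^t<0.
\]
Put $\sigma:=\rho-t\log(\beta/\theta)$.
As $1\le\beta/\theta\le\theta$ and $s+t\le d$, we have $s\rho/d\le\sigma\le\rho$.
By~\eqref{eq:bernoulli} and the monotonicity of $\Gamma$ and $\eta$, the left-hand side above is at most
\[
\Phi(\sigma):=e^{a\sigma}(2e^{\rho-\sigma}-1)-1+M\Gamma(\sigma)-a\eta(\sigma)e^{(a-1)(\rho-\sigma)}.
\]
The assumptions~\eqref{eq:endpoints} say that $\Phi(0)<0$ and $\Phi(\rho)<0$.
It is thus enough to show that $\Phi$ is convex on $[0,\rho]$.
Write $\Phi=\Phi_1+\Phi_2-1$, where
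\[
\Phi_1(\sigma):=M\Gamma(\sigma)-e^{a\sigma},\qquad
\Phi_2(\sigma):=2e^{\rho+(a-1)\sigma}-a\eta(\sigma)e^{(a-1)(\rho-\sigma)}.
\]
We have $\Gamma''(\sigma)=(a^2e^{a\sigma}-ae^\sigma)/(a-1)\ge ae^{a\sigma}$ and $M\ge a$, so $\Phi_1$ is convex.
If $\lambda=0$, then $a\le 2$ gives
\[
\Phi_2''(\sigma)=(a-1)^2\big(2e^{\rho+(a-1)\sigma}-ae^{(a-1)(\rho-\sigma)}\big)\ge0.
\]
If $\lambda=1$, then
\[
\Phi_2(\sigma)=2e^{\rho+(a-1)\sigma}+\frac{ae^{(a-1)\rho}}{a-1}\big(e^\sigma-ae^{(2-a)\sigma}\big).
\]
Both terms are convex, the second because $0\le 2-a\le1$ and $a(2-a)^2\le1$.
\end{proof}

\subsection{Bounds for all graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda=1$, $a=1.1$ and $\rho=1/2.23$ in Lemma~\ref{lem:admissible}.
Rounded to five decimals,
\[
e^\rho=1.56585,\qquad e^{a\rho}=1.63767,\qquad \Gamma(\rho)=0.15231,\qquad M=1.93191.
\]
So $\eta(\rho)>0$ and $M\ge a$. The conditions~\eqref{eq:endpoints} hold because
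\begin{align*}
2(e^\rho-1)<1.132&<1.150<ae^{(a-1)\rho},\\
e^{a\rho}-1+M\Gamma(\rho)<0.9320&<0.9324<a\eta(\rho).
\end{align*}
The lemma provides an admissible tuple with $1/r=R_{2.23}(\Delta)$ and $h_s=1-\Gamma(s\rho/d)\le1-\gamma_s$.
Since $r\le e^\rho-1<0.57$, we also have
\[
\gamma_\Delta=\theta\gamma_d+r(\alpha^d-1)<1.57\cdot0.16+0.57\cdot0.64<1.
\]
By Theorem~\ref{thm:criterion}, every zero $q\ne0$ of $\chi_G$ satisfies $|q-1|<1/r$.
The same holds for $q=0$, as $1/r>1$.

In particular $|q|<1+2.23(\Delta-1)<2.23\Delta$.
Graphs of maximum degree at most $1$ satisfy $|q|\le\Delta(G)$, so $K\le2.23$.
\end{proof}

\begin{remark}
For a given $\Delta$ one can do better by checking the finitely many conditions of Theorem~\ref{thm:criterion} directly.
For $\Delta=3$ they hold with $r=0.3$, $a=1.03$, $M=1.89$ and $h=(1,1,0.9073)$.
So the chromatic zeros of graphs of maximum degree at most $3$ satisfy $|q-1|<10/3$.
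\end{remark}

\subsection{Bounds for large girth graphs}
When the girth is large we can take the numbers $h_s$ close to $1$.
The reason is that the bound in Proposition~\ref{prop:key}(ii) improves exponentially with the distance from $u$ to the root and the heavy vertices.

Call a vertex $u$ of a rooted extension $(H,o,v)$ \emph{$k$-deep} if all vertices at distance at most $k$ from $u$ in $H$ are light and different from $o$.
For an admissible tuple, put
\[
\kappa:=\max_{0\le s\le d}\frac{\alpha^s-1+M\gamma_s}{ah_s}.
\]
By~\eqref{eq:A2} with $t=0$ we have $\kappa<1$.

\begin{lemma}\label{lem:deep}
In the setting of Section~\ref{sec:extensions}, let $G$ be a controlled graph of girth at least $g$, and let $0\le k\le g-3$.
If $u$ is a $k$-deep vertex of degree at most $d$ in a rooted extension $(H,o,v)$ of $G$, then
\[
|D_{H/ov}(u,v)|\le a\kappa^kW(H).
\]
\end{lemma}
\begin{proof}
We use induction on $k$. The case $k=0$ is Proposition~\ref{prop:key}(ii).
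Let $k\ge1$.
Then $u$ is adjacent neither to $o$ nor to a heavy vertex, so the notation from the proof of Proposition~\ref{prop:key}(ii) applies, with $t=0$.

We claim that $w_j$ is $(k-1)$-deep in the rooted extensions~\eqref{eq:ext1} and~\eqref{eq:ext2}.
Let $B$ be the set of vertices at distance at most $k-1$ from $w_j$ in $H-u$.
Since $u$ is $k$-deep, $B$ consists of light vertices different from $o$.
Moreover, $B$ contains no $w_l$ with $l\neq j$, for otherwise $G$ would have a cycle of length at most $k+1<g$.
Both extensions arise from $H-u$ by adding the vertex $u$, adding edges with no end in $B$, and possibly identifying $o$ and $v$, which lie outside $B$.
So in both of them $B$ is still the ball of radius $k-1$ around $w_j$.
It consists of light vertices and avoids the root, which proves the claim.

By induction, the bounds~\eqref{eq:step2} and~\eqref{eq:step3} therefore hold with an extra factor $\kappa^{k-1}$.
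From~\eqref{eq:D} and Lemma~\ref{lem:weights}(a) we get
\[
|D_{H/ov}(u,v)|\le\kappa^{k-1}(\alpha^s-1+M\gamma_s)W_0\le a\kappa^kh_sW_0\le a\kappa^kW(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take $\lambda=0$, $a=1.18$ and $\rho=1/2.01$ in Lemma~\ref{lem:admissible}.
Rounded to four decimals, $e^\rho=1.6446$, $M=e^{a\rho}=1.7987$ and $\Gamma(\rho)=0.2114$.
So $M\ge a$, and the conditions~\eqref{eq:endpoints} hold because
\[
2(e^\rho-1)<1.290<ae^{(a-1)\rho}\qquad\text{and}\qquad e^{a\rho}-1+M\Gamma(\rho)<1.179<a.
\]
We obtain an admissible tuple with $1/r=R_{2.01}(\Delta)>1$ and all $h_s$ equal to $1$.
The finitely many inequalities~\eqref{eq:A2} are strict.
Hence there is an $\varepsilon\in(0,1)$ such that the tuple remains admissible when each $h_s$ is replaced by $1-\varepsilon$ and $M$ is replaced by $M/(1-\varepsilon)$.
We work with this new tuple, and choose $g\ge3$ such that $\kappa^{g-3}\gamma_\Delta\le\varepsilon$.
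Note that $g$ depends only on $\Delta$.

Let $|q-1|\ge1/r$, so that $q\notin\{0,1\}$.
We show by induction on $|V(G)|$ that
\begin{equation}\label{eq:ratio girth}
|Z(G)-Z(G-u)|\le\varepsilon|Z(G-u)|
\end{equation}
for every graph $G$ of maximum degree at most $\Delta$ and girth at least $g$, and every vertex $u$ of $G$.
As before, this implies $\chi_G(q)\ne0$.

By induction $G-u$ is controlled.
Let $F$ and $S$ be as in the proof of Theorem~\ref{thm:criterion}.
Distinct neighbors of $u$ have distance at least $g-2$ in $G-u$.
So for $j<i$ the vertex $w_j$ is $(g-3)$-deep in $(F+uS_{j-1},w_i,u)$.
Applying Lemma~\ref{lem:deep} to each term of~\eqref{eq:top} bounds the left-hand side of~\eqref{eq:ratio girth} by $\kappa^{g-3}\gamma_\Delta|Z(G-u)|$, which is at most $\varepsilon|Z(G-u)|$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We now know that $1.59\le K\le2.23$.
Royle's conjecture remains open, as does Sokal's conjecture~\cite{Sok05} that $\chi_G$ has no zero with real part larger than $\Delta(G)$.

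A natural next goal is $K\le2$, which we have not been able to prove.
The following two examples suggest that $2$ is the limit for arguments that confine $Z(H/uv)/Z(H)$ to a disk around $1$.
If $u$ and $v$ are adjacent, then this ratio is $0$, which is why we need $a\ge1$.
If $H$ is the complete graph on $d+2$ vertices minus the edge $uv$, then the ratio is $q/(q-d)$.
For real $q>d$, this lies within distance $1$ of $1$ exactly when $q\ge2d$.

Our proof falls short of this threshold for two reasons.
The first is the factor $M$ in~\eqref{eq:step3}, which we pay whenever the root changes.
The second is the estimate~\eqref{eq:step1} for vertices with many heavy neighbors, which forces us to take $a>1$.
Going well below $2$ is likely to be harder still.
By the interpolation method, any bound $K<1.809$ would lower the number of colors required by the counting algorithms of~\cite{CV25,CFG}.

\end{document}
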